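# A Local Quantum Impurity Model for Abelian and Non-Abelian Anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impurities dressed by phonons have been proposed as a route to anyons. In the existing many-particle model the coupling depends on all impurity positions at once, the statistics is Abelian, and a singular scalar potential remains unless Hermiticity is given up. Here we construct a self-adjoint model in which each impurity couples separately, inside its own hard core, to a free gapped bath. The coupling consists of one- and two-phonon terms and does not depend on the number $N$ of impurities. For every $N$ we prove norm resolvent convergence to the ideal anyon Hamiltonian, with an explicit rate and no residual potential. The result covers every Abelian statistics parameter, every unitary solution of the Yang–Baxter equation, and the anyons of every unitary braided fusion category, including Fibonacci anyons. We also show that additive one-phonon couplings give spinless impurities no adiabatic braiding phase, so the Fröhlich interaction alone is insufficient.

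## I. Introduction

Identical particles in the plane may transform under any unitary representation of the braid group [1–3]. Such anyons occur as quasiparticles of fractional quantum Hall liquids [4], and their non-Abelian varieties underlie topological quantum computation [5]. It is natural to ask whether they can also emerge in a much simpler medium, such as a bath of free phonons.

Yakaboylu, Ghazaryan, Lundholm, Rougerie, Lemeshko and Seiringer [6] coupled $N$ impurities to one phonon mode through the factor $\prod_{j<k}(z_j-z_k)^2/|z_j-z_k|^2$. In the limit of a large gap they obtained Abelian anyons with an additional potential $\alpha\sum_j\mathbf A_j^2$, where $\mathbf A_j$ is the statistics gauge field. A non-Hermitian variant of their model removes this potential. Their convergence argument assumes certain a priori bounds on the states. For two impurities they also proposed a realization by rotating Fröhlich polarons, and they raised the non-Abelian case as a problem for future work.

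This approach has since been carried over to the sphere [7]; see Ref. [8] for a review. Tracers in a quantum Hall bath were treated by a quasihole ansatz in Ref. [9]. For an integer Hall bath, the energy of such a trial state was computed rigorously in Ref. [10]. Impurities in a Moore–Read liquid were studied numerically in Ref. [11], and flux attachment by a density-dependent Berry connection was proposed in Ref. [12]. We are not aware of an earlier derivation of the ideal many-anyon Hamiltonian from a local impurity–phonon coupling, even in the Abelian case.

This paper makes three contributions.

(1) We replace the $N$-body coupling of Ref. [6] by a sum of local, translation-invariant, one-impurity couplings. The model is self-adjoint, and we prove that it converges to *ideal* anyons for every $N$.

(2) The same construction yields non-Abelian anyons, for every unitary braided fusion category.

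(3) We prove that spinless impurities with additive one-phonon couplings acquire no adiabatic braiding phase. This explains our use of two-phonon terms, and it changes the interpretation of the polaron proposal of Ref. [6].

Several ingredients are borrowed. The idea of obtaining statistics from the Berry connection of a phonon cloud is that of Ref. [6]. Ordering anyons along an axis and applying a braid matrix when they pass each other is standard, for instance in lattice simulations [13]. The use of strongly gapped mediators is in the spirit of perturbative gadgets [14].

Section II defines the anyon Hamiltonian and a regularization of it. Section III introduces the impurity model and states the main theorem. Section IV treats Fröhlich polarons, and Sec. V discusses the scope of the results. The convergence proofs are in the Appendix. We set $\hbar=1$ and take the impurity mass to be $1/2$. Constants $c,C>0$ depend only on $N$, on the anyon model, and on fixed auxiliary matrices and profiles.

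## II. Anyon Hamiltonian

We write $x_j=(u_j,v_j)\in\mathbb R^2$ and $x=(x_1,\dots,x_N)$. As in the examples of Ref. [6], the particles are held in a harmonic trap, $V(x)=\sum_j|x_j|^2$. Let $\mathcal K=(\mathbb C^d)^{\otimes N}$. Subscripts on a matrix indicate the tensor factors on which it acts.

An *anyon model* will consist of a unitary $R$ on $\mathbb C^d\otimes\mathbb C^d$ and two diagonal $d\times d$ matrices $\Lambda^\pm$ with integer entries. Its path space is

$$
\mathcal P_N=\{\phi\in\mathcal K:\ \Lambda_1^-\phi=0,\ \ \Lambda^-_{i+1}\phi=\Lambda^+_i\phi\ \text{ for } 1\le i<N\}. \tag{1}
$$

We require that the operators $R_i=R_{i,i+1}$ leave $\mathcal P_N$ invariant and satisfy $R_iR_{i+1}R_i=R_{i+1}R_iR_{i+1}$ on it. They then define a unitary representation of the braid group. There are three main families.

(a) Abelian anyons have $d=1$, $\Lambda^\pm=0$ and $R=e^{i\pi\alpha}$.

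(b) Any unitary solution $R$ of the Yang–Baxter equation gives a model with $\Lambda^\pm=0$.

(c) Let $X$ be an object of a unitary braided fusion category [15]. Label the simple objects by distinct integers, with label $0$ for the unit. Take $\mathbb C^d=\bigoplus_{a,b}\mathrm{Hom}(b,a\otimes X)$, and let $\Lambda^-$ and $\Lambda^+$ act as the labels of $a$ and $b$. Then $\mathcal P_N=\bigoplus_c\mathrm{Hom}(c,X^{\otimes N})$ is the fusion space. The subspace $\Lambda_1^+=\Lambda_2^-$ of $\mathbb C^d\otimes\mathbb C^d$ is $\bigoplus_{a,c}\mathrm{Hom}(c,a\otimes X\otimes X)$. Let $R$ braid the two factors $X$ on this subspace and be the identity on its complement. This gives the usual braid representation on the fusion space.

The ideal anyon Hamiltonian $\hat H_{\rm anyon}$ is defined on the ordered sector $\mathcal C=\{u_1<\dots<u_N\}$ by the closed form

$$
\int_{\mathcal C}\big(|\nabla\psi|^2+V|\psi|^2\big)\,dx,\qquad \psi\in H^1(\mathcal C;\mathcal P_N),\quad V^{1/2}\psi\in L^2, \tag{2}
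$$

with the boundary conditions

$$
\psi(\dots,x_{i+1},x_i,\dots)=R_i\,\psi(\dots,x_i,x_{i+1},\dots)\quad\text{for } u_i=u_{i+1},\ v_i>v_{i+1}. \tag{3}
$$

This is the standard Friedrichs realization on the flat bundle of the representation [16,17]. Indeed, $\mathcal C$ with its walls glued by (3) covers the configuration space up to a set of codimension two. Bounded, compactly supported functions are dense in the form domain, by truncation. For such functions, logarithmic cutoffs as in Appendix C remove a neighborhood of the codimension-two sets, collisions included, at vanishing cost in energy.

Restriction to $\mathcal C$ identifies the space $\mathcal H=L^2_{\rm sym}(\mathbb R^{2N};\mathcal K)$ of bosons with $d$ spin states with $L^2(\mathcal C;\mathcal K)$. We therefore regard $\hat H_{\rm anyon}$ as acting on a subspace of $\mathcal H$. *Resolvents of operators defined on a subspace are always extended by zero.*

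Let $P$ swap two spins, and choose a Hermitian matrix $L$ with $e^{-iL}=PR$. For the symmetric extension of $\psi$, Eq. (3) becomes

$$
\psi\big|_{u_j=u_k+0}=e^{-iL_{jk}}\,\psi\big|_{u_j=u_k-0}\qquad\text{for } v_j>v_k. \tag{4}
$$

Fermionic impurities are covered by replacing $P$ with $-P$.

### A. Regular anyon Hamiltonian

We now smear the jump (4) over a length $r\le1$, and enforce (1) by an energy penalty. Fix a smooth radial function $s_1\ge0$ with integral one, supported in $|y|\le1/8$. Put

$$
s=r^{-2}s_1(\cdot/r),\qquad \kappa=s*s,\qquad \delta_r(u)=\int\kappa(u,v)\,dv .
$$

For $m>0$, with $\Theta$ the step function and $G_0(u,v)=\Theta(u)e^{-mu-m|v|}$, define

$$
w(u,v)=\int_0^\infty e^{-mt}\,\kappa\big(u,v-\tfrac r2-t\big)\,dt,\qquad w_0(u,v)=(G_0*\kappa)\big(u-\tfrac r2,v\big). \tag{5}
$$

Both functions vanish at the origin. They determine the Hermitian matrices

$$
\begin{aligned}
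A_j&=\sum_{k\ne j}\big[L_{jk}\,w(x_j-x_k)-L_{kj}\,w(x_k-x_j)\big],\\
B_j&=\Lambda_j^--\sum_{k\ne j}(\Lambda_k^+-\Lambda_k^-)\,w_0(x_j-x_k).
\end{aligned}\tag{6}
$$

On the hard-core domain $\Omega_r=\{x:|x_j-x_k|>r\text{ for }j\ne k\}$, with Dirichlet conditions, we set

$$
\hat H_{\rm reg}=\sum_j\big[(-i\partial_{u_j}+A_j)^2-\partial_{v_j}^2+\lambda B_j^2\big]+V. \tag{7}
$$

At $m=0$ one has $w(y)=\delta_r(u)\Theta(v)$ for $y=(u,v)$ with $|y|>r$, and $w_0=\Theta(u)$ for $|u|\ge r$. We therefore compare (6) with

$$
\begin{aligned}
\bar A_j&=\sum_{k\ne j}\delta_r(u_j-u_k)\big[L_{jk}\Theta(v_j-v_k)-L_{kj}\Theta(v_k-v_j)\big],\\
\bar B_j&=\Lambda_j^--\sum_{k:\,u_k<u_j}(\Lambda_k^+-\Lambda_k^-).
\end{aligned}\tag{8}
$$

On $\mathcal C$ we have $\bar B_1=\Lambda_1^-$ and $\bar B_{j+1}-\bar B_j=\Lambda^-_{j+1}-\Lambda_j^+$. Hence $\sum_j\bar B_j^2$ vanishes on $\mathcal P_N$ and is at least one on its complement.

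**Proposition 1.** *Let $m=r^2$ and $\lambda=r^{-1/2}$. For $r\le c$,*

$$
\big\|(\hat H_{\rm reg}+1)^{-1}-(\hat H_{\rm anyon}+1)^{-1}\big\|\le \frac{C}{|\ln r|}. \tag{9}
$$

The proof is in Appendix C.

## III. Impurity Model

We consider $N$ bosonic impurities with $d$ spin states and hard cores of diameter $r$. Their Hamiltonian is

$$
\hat H_{\rm qim}=-\sum_j\Delta_j+V+\hat H_{\rm bath}+\sum_j\hat V_j . \tag{10}
$$

It acts on the symmetric functions in $L^2(\Omega_r;\mathcal K\otimes\mathcal F)$, where $\mathcal F$ is the phonon Fock space with vacuum $|0\rangle$. We define it as a quadratic form on the form domain $\mathcal D$ of the uncoupled Dirichlet Hamiltonian.

Decompose $L=\sum_{n=1}^{d^2}S^n\otimes T^n$ with Hermitian $S^n,T^n$. The bath consists of a dispersionless Bose field $\hat b(y)$ and $2d^2+1$ further Bose fields $\hat a_l(y)$:

$$
\hat H_{\rm bath}=\omega\int\Big[\hat b^\dagger\hat b+\sum_l(D_l\hat a_l)^\dagger(D_l\hat a_l)\Big]d^2y. \tag{11}
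$$

Each branch $l$ has a differential operator $D_l$, a direction $e_l$, a charge matrix $Y^l$ and, for $l\neq0$, a probe matrix $X^l$:

| $l$ | $D_l$ | $e_l$ | $Y^l$ | $X^l$ |
|---|---|---|---|---|
| $(n,+)$ | $m+\partial_v$ | $(0,1)$ | $T^n$ | $S^n$ |
| $(n,-)$ | $m-\partial_v$ | $(0,-1)$ | $S^n$ | $-T^n$ |
| $0$ | $(m+\partial_u)(m^2-\partial_v^2)/2m$ | $(1,0)$ | $\Lambda^+-\Lambda^-$ | – |

The bath is thus free, local and translation invariant. For $m\le1$ its gap is at least $\omega m^4/4$.

Let $s_l^\pm=s(\cdot\mp re_l/4)$. Let $g=g_1(\cdot/r)$, where $g_1$ is smooth, real, radial and supported in $|y|<1/2$, with $\|\partial_ug_1\|^2=1/2$. For real $f$ we write $f^{(j)}=f(\cdot-x_j)$ and $\hat b(f)=\int f\hat b$, and similarly for $\hat a_l$. With a small parameter $\epsilon>0$ and $\mu\in\{u,v\}$, define

$$
\hat c_{j\mu}=\hat b\big((\partial_\mu g)^{(j)}\big),\qquad
\hat Z_j=\sum_{l\ne0}X_j^l\,\hat a_l\big(s_l^{-(j)}\big),\qquad
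\hat B_j=\Lambda_j^--\epsilon^{-1}\hat a_0\big(s_0^{-(j)}\big). \tag{12}
$$

The coupling of impurity $j$ is

$$
\begin{aligned}
\hat V_j={}&-\omega\Big[\epsilon\sum_lY_j^l\,\hat a_l\big((D_l^\dagger s_l^+)^{(j)}\big)+\epsilon^{-1}\hat b(g^{(j)})+i\,\hat c_{ju}^\dagger\hat Z_j+\text{H.c.}\Big]\\
&+\frac\omega2\hat Z_j^\dagger\hat Z_j+\epsilon^{-2}\sum_\mu(\hat c_{j\mu}+\hat c_{j\mu}^\dagger)^2+\lambda\hat B_j^\dagger\hat B_j+\Sigma_j .
\end{aligned}\tag{13}
$$

Here $\Sigma=\omega\epsilon^2\|s\|^2\sum_l(Y^l)^2+\omega\epsilon^{-2}\|g\|^2-2\epsilon^{-2}$ is a constant matrix.

The operator $\hat V_j$ is at most quadratic in the phonons. It involves only the spin of impurity $j$ and the bath within distance $r/2$ of $x_j$. It contains neither the impurity momentum nor the number $N$. The only direct interaction between impurities is the hard core.

### A. Emergent ideal anyons

Each impurity is dressed by a cloud of $b$ phonons. The dressing is described by the unitary

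$$
\hat U=\exp\Big[\epsilon^{-1}\sum_j\big(\hat b^\dagger(g^{(j)})-\hat b(g^{(j)})\big)\Big]. \tag{14}
$$

**Proposition 2.** *Let $0<m\le r\le1$, $0\le\lambda\le1/m$ and $\omega=\epsilon^{-3}$, and suppose that $\delta:=m^{-4}\epsilon^{1/2}\le c$. Then the form (10) is closed on $\mathcal D$ and defines a self-adjoint operator $\hat H_{\rm qim}\ge-1/2$. Moreover,*

$$
\big\|\hat U^\dagger(\hat H_{\rm qim}+1)^{-1}\hat U-(\hat H_{\rm reg}+1)^{-1}\otimes|0\rangle\langle0|\big\|\le C\delta . \tag{15}
$$

The proof is in Appendices A and B. Now choose

$$
m=r^2,\qquad\lambda=r^{-1/2},\qquad\epsilon=r^{18},\qquad\omega=r^{-54}. \tag{16}
$$

Then $\delta=r$, and the bath gap diverges as $r\to0$. Adding (9) and (15) gives our main result.

**Theorem.** *Fix any anyon model and choose the parameters as in (16). For every $N$ there are $c,C>0$ such that, for $r\le c$,*

$$
\big\|\hat U^\dagger(\hat H_{\rm qim}+1)^{-1}\hat U-(\hat H_{\rm anyon}+1)^{-1}\otimes|0\rangle\langle0|\big\|\le\frac{C}{|\ln r|}. \tag{17}
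$$

Since $\hat H_{\rm anyon}$ has compact resolvent, the min–max principle gives the following consequence. For each $n$ and small $r$, the lowest $n$ levels of $\hat H_{\rm qim}$ are discrete eigenvalues. They agree with those of the ideal anyons, counted with multiplicity, up to $O(1/|\ln r|)$. In particular, the bath leaves no spurious low-lying states.

The mechanism is as follows. Each impurity displaces the $a$ fields by an amount of order $\epsilon$, along a thin vertical string for $l\neq0$ and over a half-plane for $l=0$. Impurity $j$ probes these displacements, so that $\hat Z_j\approx\epsilon A_j$ and $\hat B_j\approx B_j$. The conversion term $\hat c_{ju}^\dagger\hat Z_j$ then changes the amplitude of its cloud to $\epsilon^{-1}g+i\epsilon A_j\partial_ug$.

The Berry connection is bilinear in the real and imaginary parts of this amplitude, so it is of order one. The Born–Huang potential is a sum of their squared gradients, so it is a large constant plus $O(\epsilon^2)$. This separation of scales eliminates the residual potential of Ref. [6].

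#### 1. Abelian anyons

For $d=1$ we take $L=S^1=-\pi\alpha$ and $T^1=1$. The branch $l=0$ decouples and can be dropped. Three phonon branches therefore suffice for every $\alpha$ and $N$.

In this case $r$ may also be kept fixed. In the relative coordinate $y=(u,v)$ of a pair, $\bar A$ is the one-form $-\pi\alpha\,\delta_r(u)\,\mathrm{sgn}(v)\,du$. On $|y|>r$ it is closed and invariant under $y\to-y$, and its integral over a counterclockwise half-turn is $\pi\alpha$. It therefore differs from $\alpha\,d\arg y$ by the differential of an even function. So $\bar A$ is exactly gauge equivalent to the usual statistics gauge field on $\Omega_r$. Taking $m=\epsilon^{1/10}$ in (15) and using (C1) gives hard-disk anyons with resolvent error at most $C\epsilon^{1/10}/r$ as $\epsilon\to0$.

#### 2. Fibonacci anyons

For the fusion rule $\tau\otimes\tau=1\oplus\tau$, the impurities have three spin states, labeled by the pairs $(a,b)=(1,\tau),(\tau,1),(\tau,\tau)$. Thus $\Lambda^-=\mathrm{diag}(0,1,1)$ and $\Lambda^+=\mathrm{diag}(1,0,1)$.

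With the standard data [5], $R$ equals $e^{-4\pi i/5}$ on the path $1\tau1$, and $e^{3\pi i/5}$ on $1\tau\tau$ and $\tau\tau1$. On the span of $\tau1\tau$ and $\tau\tau\tau$ it is

$$
F\begin{pmatrix}e^{-4\pi i/5}&0\\0&e^{3\pi i/5}\end{pmatrix}F,\qquad
F=\begin{pmatrix}\varphi^{-1}&\varphi^{-1/2}\\ \varphi^{-1/2}&-\varphi^{-1}\end{pmatrix},\qquad \varphi=\frac{1+\sqrt5}{2}.
$$

By the theorem, three-state impurities in a bath with twenty branches become ideal Fibonacci anyons.

## IV. Fröhlich Polarons

For an experimental realization one would prefer to keep only one-phonon terms. For spinless impurities the bath is then governed by

$$
\hat H_{\rm fast}(x)=d\Gamma(h)+\sum_j\big[\hat b^\dagger(\gamma_{x_j})+\hat b(\gamma_{x_j})\big]+E(x). \tag{18}
$$

Here $h$ is any one-phonon Hamiltonian with a positive gap, $y\mapsto\gamma_y$ is a $C^1$ map into the one-phonon space, and $E$ is a real function. We assume no symmetry and no bound on the range of the coupling.

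**Proposition 3.** *When $x_1$ traverses a closed loop and the other impurities stay fixed, the Berry phase of the ground state of (18) does not depend on $x_2,\dots,x_N$.*

*Proof.* The ground state is the coherent state with amplitude $\xi=\sum_jf_{x_j}$, where $f_y=-h^{-1}\gamma_y$. Its Berry connection is $\mathrm{Im}\langle\xi,d\xi\rangle$. Along the loop,

$$
\oint\mathrm{Im}\langle\xi,d\xi\rangle=\oint\mathrm{Im}\langle f_{x_1},df_{x_1}\rangle+\oint d\,\mathrm{Im}\Big\langle\sum_{k\ge2}f_{x_k},\,f_{x_1}\Big\rangle . \tag{19}
$$

The last integral vanishes. ∎

For anyons this phase changes by $2\pi\alpha$ when a second particle is placed inside the loop [4]. Hence the connection of (18) is not gauge equivalent to a statistics gauge field with $\alpha\notin\mathbb Z$, even after adding an external magnetic field.

The rotating Fröhlich Hamiltonian of Ref. [6] has a fast part of the form (18), once the phonon modes are cut off so that it is well defined and gapped. The parameter $\alpha$ computed there is the Berry connection of a pair whose center of mass lies on the rotation axis. The Lee–Low–Pines transformation used to remove the center of mass does not commute with the phonon angular momentum. It generates a coupling between the center-of-mass position and the phonon momentum, which is absent from the transformed Hamiltonian of Ref. [6].

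By Proposition 3, the phase obtained for that constrained motion is not a braiding phase. The single-mode model of Ref. [6] is unaffected, because its coupling is not additive.

## V. Discussions

We have shown that local, additive couplings to free phonons suffice to produce ideal anyons, Abelian or non-Abelian, for any number of particles. For spinless impurities in the adiabatic regime, Proposition 3 shows that one must go beyond one-phonon couplings, and the theorem shows that two-phonon couplings are enough.

The result has limitations. The couplings in (13) are tuned, and we do not identify a material that realizes them. The exponents in (16) are not optimized. The correlation length $1/m$ of the bath is much larger than the trap. The bath has no topological order, and we claim no topological protection against perturbations. Finally, the constants depend on $N$, so the theorem does not address the thermodynamic limit at fixed coupling.

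## Appendix

We use one elementary fact about quadratic forms, which follows from the operator monotonicity of the inverse.

**(F)** Let $\mathcal E_0\ge1$ be a closed form. If $|\mathcal E-\mathcal E_0|\le\theta\,\mathcal E_0$ on its domain, with $\theta\le1/2$, then $\mathcal E$ is closed and the inverses of the two associated operators differ by at most $2\theta$ in norm.

### A. Derivation of the emergent gauge field

On $\Omega_r$, the coupling functions attached to different impurities have disjoint supports. Since $g$ is radial,

$$
\langle g,\partial_\mu g\rangle=\langle\Delta g,\partial_\mu g\rangle=0,\qquad\langle\partial_\mu g,\partial_\nu g\rangle=\tfrac12\delta_{\mu\nu}.
$$

For a field $\hat C(y)$ we write $\|\hat C\Psi\|^2=\int\|\hat C(y)\Psi\|^2d^2y$. Expanding the squares shows that $\hat H_{\rm bath}$, together with the terms of $\sum_j\hat V_j$ that carry a factor $\omega$, has the quadratic form

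$$
\omega\sum_l\Big\|\Big(D_l\hat a_l-\epsilon\sum_js_l^{+(j)}Y_j^l\Big)\Psi\Big\|^2+\omega\Big\|\Big(\hat b-\epsilon^{-1}\sum_jg^{(j)}-i\sum_j(\partial_ug)^{(j)}\hat Z_j\Big)\Psi\Big\|^2. \tag{A1}
$$

Conjugation by $\hat U$ shifts $\hat b$ by $\epsilon^{-1}\sum_jg^{(j)}$ and leaves $\hat c_{j\mu}$, $\hat Z_j$ and $\hat B_j$ unchanged. Since $g$ is real, the momenta $p_{j\mu}=-i\partial_{j\mu}$ transform as

$$
\hat U^\dagger p_{j\mu}\hat U=p_{j\mu}+i\epsilon^{-1}(\hat c_{j\mu}^\dagger-\hat c_{j\mu}).
$$

In particular, $\hat U$ maps $\mathcal D$ onto itself. For each $(j,\mu)$ we have $[\hat c,\hat c^\dagger]=1/2$, and hence

$$
-(\hat c^\dagger-\hat c)^2+(\hat c+\hat c^\dagger)^2-1=4\hat c^\dagger\hat c .
$$

In the terms linear in $p$, we move $\hat c^\dagger$ to the other side of the inner product. This uses $\sum_{j,\mu}[\hat c_{j\mu},p_{j\mu}]=-i\hat e$, where $\hat e=\sum_j\hat b((\Delta g)^{(j)})$. The kinetic energy and the terms $\epsilon^{-2}[(\hat c+\hat c^\dagger)^2-1]$ together become

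$$
\sum_{j,\mu}\big\|(p_{j\mu}-2i\epsilon^{-1}\hat c_{j\mu})\Psi\big\|^2-2\epsilon^{-1}\mathrm{Re}\langle\Psi,\hat e\Psi\rangle. \tag{A2}
$$

This identity holds for smooth, compactly supported vectors with finitely many phonons, and it extends to $\mathcal D$ by continuity.

Next we introduce matrix-valued displacements and shifted fields:

$$
\zeta_l=\sum_k(D_l^{-1}s_l^+)^{(k)}Y_k^l,\qquad \zeta_b=i\sum_j(\partial_ug)^{(j)}A_j,\qquad \tilde a_l=\hat a_l-\epsilon\zeta_l,\qquad\tilde b=\hat b-\epsilon\zeta_b .
$$

Let $\tilde Z_j$ and $\tilde c_{j\mu}$ be given by (12) with the shifted fields.

The operator $D_{(n,\pm)}^{-1}$ is convolution with $\delta(u)\Theta(\pm v)e^{-m|v|}$, and $D_0^{-1}$ is convolution with $G_0$. Therefore $\langle s_l^{-(j)},(D_l^{-1}s_l^+)^{(k)}\rangle$ equals $w(\pm(x_j-x_k))$ for $l=(n,\pm)$, and $w_0(x_j-x_k)$ for $l=0$. It vanishes for $j=k$. Comparison with (6) gives

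$$
\begin{aligned}
\hat Z_j&=\epsilon A_j+\tilde Z_j,& \hat B_j&=B_j-\epsilon^{-1}\tilde a_0(s_0^{-(j)}),\\
\hat c_{j\mu}&=\tfrac{i\epsilon}{2}\delta_{\mu u}A_j+\tilde c_{j\mu},& \hat e&=\sum_j\tilde b((\Delta g)^{(j)}).
\end{aligned}
$$

After conjugation, (A1) is therefore $\omega Q(\Psi)$, where

$$
Q(\Psi)=\sum_l\|D_l\tilde a_l\Psi\|^2+\Big\|\Big(\tilde b-i\sum_j(\partial_ug)^{(j)}\tilde Z_j\Big)\Psi\Big\|^2. \tag{A3}
$$

Define the column operators

$$
\mathsf T=\begin{pmatrix}(p_{j\mu}+\delta_{\mu u}A_j)_{j,\mu}\\ (\lambda^{1/2}B_j)_j\\ (V+1)^{1/2}\end{pmatrix},\qquad
\mathsf E=-\epsilon^{-1}\begin{pmatrix}(2i\tilde c_{j\mu})_{j,\mu}\\ \big(\lambda^{1/2}\tilde a_0(s_0^{-(j)})\big)_j\\0\end{pmatrix}.
$$

Then $\|\mathsf T\psi\|^2$ is the form of $\hat H_{\rm reg}+1$. The form of $\hat U^\dagger(\hat H_{\rm qim}+1)\hat U$ is exactly

$$
\mathcal E(\Psi)=\|(\mathsf T+\mathsf E)\Psi\|^2-2\epsilon^{-1}\mathrm{Re}\langle\Psi,\hat e\Psi\rangle+\omega Q(\Psi). \tag{A4}
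$$

### B. The adiabatic limit

We prove Proposition 2. Put $M=1/m$, so that $M\ge1/r$, $M\ge\lambda$ and $\delta=M^4\epsilon^{1/2}$. Scaling, Eq. (5) and the symbols of the $D_l$ give

$$
\begin{gathered}
\|s\|+\|\Delta g\|+\|\nabla\partial_ug\|\le CM,\qquad\|\nabla s\|\le CM^2,\qquad\|D_l^{-1}\|\le2M^2,\\
|A_j|\le CM,\qquad|\nabla A_j|\le CM^2,\qquad|B_j|\le C .
\end{gathered}
$$

Regard $\zeta=((\zeta_l)_l,\zeta_b)$ as an $x$-dependent map from $\mathcal K$ into $\mathcal K$ tensored with the one-phonon space. Uniformly in $x$,

$$
\|\zeta\|\le CM^3,\qquad\|\nabla_x\zeta\|\le CM^4,\qquad\|D_l\zeta_l\|\le CM. \tag{B1}
$$

From (A3) we first get $\|\tilde a_l\Psi\|\le2M^2Q(\Psi)^{1/2}$, and then

$$
\|\tilde Z_j\Psi\|+\|\tilde b\Psi\|\le CM^3Q(\Psi)^{1/2}. \tag{B2}
$$

*Step 1: Removing the fluctuation terms.* Let $\mathcal E_0(\Psi)=\|\mathsf T\Psi\|^2+\omega Q(\Psi)$. For fixed parameters, (B1) and (B2) show that $Q+1$ is equivalent to the form of $\hat H_{\rm bath}+1$. Hence $\mathcal E_0$ is closed on $\mathcal D$. Since $\epsilon^{-1}\omega^{-1/2}=\epsilon^{1/2}$, the same bounds give

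$$
\|\mathsf E\Psi\|+\epsilon^{-1}\|\hat e\Psi\|\le CM^4\epsilon^{-1}Q(\Psi)^{1/2}\le C\delta\,\mathcal E_0(\Psi)^{1/2}.
$$

Thus $|\mathcal E-\mathcal E_0|\le C\delta\,\mathcal E_0$. By (F), $\mathcal E$ is closed, $\mathcal E\ge1/2$, and it suffices to prove (15) for the operator associated with $\mathcal E_0$.

*Step 2: An approximate solution.* The matrices $\zeta(y)$ need not commute, so we do not attempt to construct an exact coherent ground state. Instead, given $\phi\in\mathcal H$, let $\psi=(\hat H_{\rm reg}+1)^{-1}\phi$ and set

$$
\Phi=\psi|0\rangle+\epsilon\chi,\qquad
\chi=\int\Big[\sum_l\hat a_l^\dagger(y)\zeta_l(y)+\hat b^\dagger(y)\zeta_b(y)\Big]\psi|0\rangle\,d^2y .
$$

This vector is symmetric and belongs to $\mathcal D$. From $\|\mathsf T\psi\|\le\|\phi\|$, the product rule and (B1), we obtain

$$
\|\chi\|\le CM^3\|\phi\|,\qquad\|\mathsf T\chi\|\le CM^4\|\phi\|.
$$

The terms of order $\epsilon$ cancel when a shifted field acts on $\Phi$:

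$$
\tilde a_l\Phi=-\epsilon^2\zeta_l\chi,\qquad\tilde b\Phi=-\epsilon^2\zeta_b\chi,\qquad\tilde Z_j\Phi=-\epsilon^2A_j\chi .
$$

The second square in (A3) therefore vanishes on $\Phi$. The first gives

$$
\big(\omega Q(\Phi)\big)^{1/2}\le C\omega^{1/2}\epsilon^2M^4\|\phi\|=C\delta\|\phi\|.
$$

Let $\Psi_0\in\mathcal H$ denote the vacuum component of $\Psi\in\mathcal D$. Since $\mathsf T$ does not act on the phonons, $\langle\mathsf T\Psi,\mathsf T\psi|0\rangle\rangle=\langle\Psi_0,\phi\rangle$. The Cauchy–Schwarz inequality then yields

$$
\big|\mathcal E_0(\Psi,\Phi)-\langle\Psi_0,\phi\rangle\big|\le C\delta\,\mathcal E_0(\Psi)^{1/2}\|\phi\|. \tag{B3}
$$

*Step 3: Comparing the resolvents.* Given $F\in\mathcal H\otimes\mathcal F$, let $\Psi$ solve $\mathcal E_0(\Psi,\cdot)=\langle F,\cdot\rangle$ on $\mathcal D$. Then $\mathcal E_0(\Psi)\le\|F\|^2$, and

$$
\mathcal E_0(\Psi,\Phi)=\langle F,\Phi\rangle=\big\langle(\hat H_{\rm reg}+1)^{-1}F_0,\phi\big\rangle+O(\epsilon M^3)\|F\|\|\phi\| .
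$$

Since $\phi$ is arbitrary, (B3) gives

$$
\|\Psi_0-(\hat H_{\rm reg}+1)^{-1}F_0\|\le C\delta\|F\|.
$$

Finally, the projection onto the complement of the vacuum is bounded by the phonon number operator. Hence

$$
\big\|\Psi-\Psi_0|0\rangle\big\|\le\sum_l\|\hat a_l\Psi\|+\|\hat b\Psi\|\le CM^3\big(Q(\Psi)^{1/2}+\epsilon\|\Psi\|\big)\le C\delta\|F\| .
$$

The last two estimates prove (15). ∎

### C. Removal of the regularization

We prove Proposition 1. We use two intermediate operators, both with the nonnegative potential $\mathcal W=V+\lambda\sum_j\bar B_j^2$.

- The operator $H_1$ is (7) with $A_j,B_j$ replaced by $\bar A_j,\bar B_j$. We write $\nabla_1$ for its covariant gradient.
- The operator $H_2$ is $-\Delta+\mathcal W$ on symmetric $\mathcal K$-valued functions that are $H^1$ in each ordered sector and obey (4). We write $\nabla_2$ for the gradient within the sectors.

Let $\mathcal E_i$ be the form of $H_i+1$. For $\psi$ in its domain, $|\psi|\in H^1(\mathbb R^{2N})$ and $|\nabla|\psi||\le|\nabla_i\psi|$. Let $\mathcal S$ be the union of the slabs $|u_j-u_k|\le r$. The one-dimensional Sobolev inequality gives

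$$
\|1_{\mathcal S}\psi\|^2\le Cr\,\mathcal E_i(\psi).
$$

*Step 1: Reduction to $H_1$ and $H_2$.* By (5), on $\Omega_r$,

$$
|A_j-\bar A_j|\le C\frac mr(1+|x|),\qquad|B_j-\bar B_j|\le Cm(1+|x|)+C1_{\mathcal S}. \tag{C1}
$$

The factor $1+|x|$ is controlled by $(V+1)^{1/2}$. With $m=r^2$ and $\lambda=r^{-1/2}$, the forms of $\hat H_{\rm reg}+1$ and $H_1+1$ thus differ by at most $Cr^{1/4}\mathcal E_1$. By (F), their inverses differ by $O(r^{1/4})$.

On $\mathcal C$, the projection onto $\mathcal P_N$ commutes with every $R_i$ and with $\mathcal W$. It therefore reduces $H_2$. On its range $H_2=\hat H_{\rm anyon}$, while on the complement $H_2\ge\lambda$. So the resolvents of $H_2$ and $\hat H_{\rm anyon}$ differ by at most $r^{1/2}$. It remains to compare $H_1$ with $H_2$.

*Step 2: A pointwise bound.* Let $\psi_i=(H_i+1)^{-1}F_i$ with $\|F_i\|=1$. We follow the argument for Kato's inequality [18]. Put $|\psi_i|_t=(|\psi_i|^2+t^2)^{1/2}$, and test the equation with $\phi\,\psi_i/|\psi_i|_t$, where $\phi\ge0$ is smooth, symmetric and compactly supported. We use $\mathcal W\ge0$ and

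$$
\mathrm{Re}\big\langle\nabla_i(\psi_i/|\psi_i|_t),\nabla_i\psi_i\big\rangle=\frac{|\nabla_i\psi_i|^2-|\nabla|\psi_i|_t|^2}{|\psi_i|_t}\ge0 .
$$

Letting $t\to0$ gives

$$
\int\big(\nabla\phi\cdot\nabla|\psi_i|+\phi|\psi_i|\big)\le\int\phi|F_i| .
$$

Since $|\psi_i|$ and $|F_i|$ are symmetric, this also holds for nonsymmetric $\phi\geq0$. Hence $|\psi_i|\le(1-\Delta)^{-1}|F_i|$.

The right side is bounded in $H^2(\mathbb R^{2N})$, which embeds into $L^\infty(\mathbb R^2;L^2(\mathbb R^{2N-2}))$. So for any function $f$ of two orthonormal coordinates,

$$
\|f\psi_i\|\le C\|f\|_{L^2(\mathbb R^2)}. \tag{C2}
$$

*Step 3: Cutoffs.* Let $\ell(x)$ be the distance from $x$ to the union of the subspaces $\{x_j=x_k\}$ and $\{u_j=u_k=u_n\}$, with distinct indices. Each of these has codimension two.

Let $\eta$ vanish for $\ell\le r^{3/4}$ and equal one for $\ell\ge r^{1/2}$. Let $\eta'$ equal one for $\ell\le r^{1/2}$ and vanish for $\ell\ge r^{1/4}$. Both interpolate linearly in $\ln\ell$, so their gradients are bounded by $4/(\ell|\ln r|)$. Applying (C2) to each subspace gives

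$$
\|(\nabla\eta)\psi_i\|^2+\|(\nabla\eta')\psi_i\|^2\le\frac C{|\ln r|},\qquad\|\eta'\psi_i\|\le Cr^{1/4}. \tag{C3}
$$

Testing the equation with $\eta'^2\psi_i$ gives

$$
\|\eta'\nabla_i\psi_i\|^2\le2\|\eta'\nabla_i\psi_i\|\,\|(\nabla\eta')\psi_i\|+\|\eta'\psi_i\|,
$$

and therefore

$$
\|\eta'\nabla_i\psi_i\|^2\le\frac C{|\ln r|}. \tag{C4}
$$

*Step 4: The gauge transformation.* For small $r$, the support of $\eta$ lies in $\{\ell>2r\}\subset\Omega_r$. In this set the pairs with $|u_j-u_k|<r$ are mutually disjoint, and each satisfies $|v_j-v_k|>r$. Define

$$
\mathcal G(x)=\prod_{\substack{|u_j-u_k|<r\\ v_j>v_k}}\exp\Big[-iL_{jk}\Big(\int_{-\infty}^{u_j-u_k}\delta_r(t)\,dt-\Theta(u_j-u_k)\Big)\Big].
$$

The factors act on disjoint pairs of spins, so they commute. Each equals one for $|u_j-u_k|\ge r/4$. Thus $\mathcal G$ is unitary, permutation covariant, smooth within each sector, and equal to one outside $\mathcal S$.

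The jumps of $\mathcal G$ cancel those in (4). Differentiating and using (8) gives $\nabla_1\mathcal G=\mathcal G\nabla_2$ within the sectors. Consequently $K=\eta\mathcal G$ maps the form domain of $H_2$ into that of $H_1$, and $K^\dagger$ maps in the opposite direction. We obtain

$$
\begin{aligned}
\langle F_1,K\psi_2\rangle-\langle K^\dagger\psi_1,F_2\rangle
&=\mathcal E_1(\psi_1,K\psi_2)-\mathcal E_2(K^\dagger\psi_1,\psi_2)\\
&=\langle\nabla_1\psi_1,(\nabla\eta)\mathcal G\psi_2\rangle-\langle(\nabla\eta)\mathcal G^\dagger\psi_1,\nabla_2\psi_2\rangle\\
&\quad+\lambda\Big\langle\psi_1,\eta\Big[\sum_j\bar B_j^2,\mathcal G\Big]\psi_2\Big\rangle .
\end{aligned}
$$

On the support of $\nabla\eta$ we have $\eta'=1$. By (C3) and (C4), the first two terms are therefore $O(1/|\ln r|)$. The commutator is bounded and supported in $\mathcal S$, so the last term is $O(\lambda r)=O(r^{1/2})$.

Finally, $K=1$ outside $\mathcal S\cup\{\eta'=1\}$, and hence

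$$
\|(K-1)\psi_2\|+\|(K^\dagger-1)\psi_1\|\le Cr^{1/4}.
$$

We conclude that

$$
\big|\big\langle F_1,\big[(H_2+1)^{-1}-(H_1+1)^{-1}\big]F_2\big\rangle\big|\le\frac C{|\ln r|}
$$

for all unit vectors $F_1,F_2$. Together with Step 1, this proves (9). ∎
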